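\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\fs}{\Vdash^{*}}
\newcommand{\res}{{\restriction}}
\newcommand{\oW}{\overline{W}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hull}{Hull}

\title{Countably complete ultrafilters after the Magidor iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify all countably complete ultrafilters after a Magidor iteration of Prikry forcings, over any ground model and any set of measurable cardinals. The singularized cardinals may lie above the completeness of the ultrafilter. We deduce that a countably complete ultrafilter has a countably complete extension after the discrete Magidor product if and only if it commutes with every measure used in the product. We also count extensions, answering questions of Benhamou and Goldberg.
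\end{abstract}
\maketitle

\section{Introduction}
The Magidor iteration \cite{Magidor} adds a Prikry sequence to every member of a set $\Delta$ of measurable cardinals. Its effect on the normal measures on a cardinal $\kappa\supseteq\Delta$ was determined by Ben-Neria \cite{BenNeria} over the core model, and by Kaplan \cite{Kaplan} over models of GCH. Kaplan also proved that the resulting embeddings restrict to iterated ultrapowers of the ground model.

Benhamou and Goldberg went beyond normal measures when $\Delta$ is \emph{discrete}, that is, $\sup(\Delta\cap\delta)<\delta$ for all $\delta\in\Delta$. The iteration along ground model normal measures $\langle U_\delta\mid\delta\in\Delta\rangle$ is then called the \emph{discrete Magidor product}.

\begin{theorem}[Benhamou--Goldberg {\cite[Theorems 1.5 and 5.7]{BG}}]\label{thm:BG}
Let $G$ be generic for a discrete Magidor product with $\Delta\subseteq\kappa$. If $W\in V$ is a $\kappa$-complete ultrafilter on $\kappa$ whose ultrapower is a finite iteration of normal measures, then the countably complete extensions of $W$ in $V[G]$ form an explicit countable list.
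\end{theorem}

They ask for a description of the countably complete extensions of an arbitrary countably complete ultrafilter, over an arbitrary ground model. They also ask whether there are only countably many, and what happens for other iterations \cite[Questions 7.1--7.3]{BG}.

A new difficulty appears when some $\delta\in\Delta$ lies above the completeness of the ultrafilter. The ultrapower embedding must then carry the Prikry sequence of $\delta$ pointwise onto a Prikry sequence, so an ultrafilter of $V$ may have no extension at all. The chain condition arguments that handle $\kappa$-complete ultrafilters are also no longer available.

Our main theorem covers every countably complete ultrafilter of the extension and does not assume discreteness. Let $S$ be the set of stems of conditions, and let $[p]$ be the set of stems of extensions of $p$. A \emph{coherent system on $X$ below $p_0$} is a family $\langle W_u\mid u\in[p_0]\rangle\in V$ of countably complete ultrafilters on $X\times S$ satisfying four conditions stated in $V$ (Definition \ref{def:system}).

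\begin{theorem}\label{thm:main}
Let $G$ be $V$-generic for a Magidor iteration of Prikry forcings over any set $\Delta$ of measurable cardinals. Let $\oW\in V[G]$ be a countably complete ultrafilter on a set $X\in V$.
\begin{enumerate}
\item There is a coherent system below a condition of $G$ such that $\dot Y^G\in\oW$ if and only if, for some $p\in G$ and all $u\in[p]$,
\[\{(x,t)\mid \text{some condition with stem $u\cup t$ forces }x\in\dot Y\}\in W_u.\]
The system is unique up to restriction below a condition of $G$. Conversely, every coherent system below a condition of $G$ defines a countably complete ultrafilter in this way.
\item Let $W$ consist of the sets which, for some $p\in G$, belong to $W_u$ for all $u\in[p]$. Then $j_{\oW}\res V=i\circ j_W$, where $i$ is a linear iteration of $V_W$ by internal ultrafilters. If $\Delta$ is discrete, these are normal measures.
\item Let $\mu$ be the completeness of $\oW$. If $V\models 2^\rho<\rho^{+\mu}$ for every $\rho>\mu$ in the closure of $\Delta$, then the system can be taken constant, with value $W$. In particular $\oW\cap V\in V$.
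\end{enumerate}
\end{theorem}

Here $j_W:V\to V_W$ is the ultrapower of $V$ by $W$. The hypothesis of (3) follows from GCH, and it is vacuous if $\Delta\subseteq\mu$. We do not know whether it can be omitted. Parts (1) and (2) use no cardinal arithmetic.

Write $\forall^W x\,\varphi(x)$ for $\{x\mid\varphi(x)\}\in W$. Ultrafilters $W$ and $U$ \emph{commute} if the quantifiers $\forall^W$ and $\forall^U$ commute (see \cite[\S5.5]{GoldbergUA} and \cite{GoldbergProducts}). This notion determines which ultrafilters extend.

\begin{theorem}\label{thm:introext}
After the discrete Magidor product of $\langle U_\delta\mid\delta\in\Delta\rangle$, a countably complete ultrafilter $W\in V$ has a countably complete extension if and only if $W$ commutes with every $U_\delta$.
\end{theorem}

Theorem \ref{thm:ext} gives the criterion for arbitrary Magidor iterations. Under GCH it says that $j_W(\delta)=\delta$ for all $\delta\in\Delta$. Finally, we count extensions.

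\begin{theorem}\label{thm:count}
Let $G$ be generic for a discrete Magidor product over $\Delta$.
\begin{enumerate}
\item The sum of any finite normal iteration has at most countably many countably complete extensions, wherever its critical points lie relative to $\Delta$.
\item If $\Delta$ is an unbounded subset of a strongly compact cardinal $\kappa$, then some $\kappa$-complete ultrafilter on $\kappa$ has $2^{2^\kappa}$ many $\kappa$-complete extensions.
\end{enumerate}
\end{theorem}

Part (1) removes the completeness hypothesis from the count in Theorem \ref{thm:BG}. Part (2) confirms the conjecture of \cite[\S7]{BG} that there can be uncountably many extensions.

The paper has the following plan.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and introduces exceptional Prikry points.
\item Section \ref{sec:restrict} gives a sufficient condition for $\oW\cap V\in V$.
\item Section \ref{sec:moves} describes one-step extensions by ground model ultrafilters. It then proves the key fact that a seed is responsible for only finitely many new exceptional points.
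\item Section \ref{sec:class} proves Theorem \ref{thm:main}.
\item Section \ref{sec:app} proves Theorems \ref{thm:introext} and \ref{thm:count}.
\item Section \ref{sec:problems} lists two open problems.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{The Magidor iteration}
Fix a set $\Delta$ of measurable cardinals. A \emph{point} is a pair $(\delta,\nu)$ with $\nu<\delta\in\Delta$, and $\delta$ is its \emph{coordinate}. For a set $s$ of points, let $s_\delta=\{\nu\mid(\delta,\nu)\in s\}$, and let $s\res\gamma$ be the set of points of $s$ with coordinate below $\gamma$. Write $s\sqsubseteq s'$ if each $s_\delta$ is an initial segment of $s'_\delta$. A \emph{stem} is a finite set of points. Let $S$ be the set of stems and $S_\gamma=\{s\res\gamma\mid s\in S\}$.

The posets $\PP_\gamma$ are defined by recursion, using for each $\delta\in\Delta$ an arbitrary $\PP_\delta$-name $\dot U_\delta$ for a normal measure on $\delta$. A \emph{pure condition} of $\PP_\gamma$ is a sequence $A=\langle\dot A_\delta\mid\delta\in\Delta\cap\gamma\rangle$ of nice names such that $\Vdash_{\PP_\delta}\dot A_\delta\in\dot U_\delta$. A condition is a pair $(s,A)$ with $s\in S_\gamma$ and $A$ pure. We set $(s',A')\le(s,A)$ if $s\sqsubseteq s'$ and for every $\delta$,
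\[(s',A')\res\delta\Vdash \dot A'_\delta\cup(s'_\delta\setminus s_\delta)\subseteq\dot A_\delta .\]
Let $\PP$ be the whole iteration. We view pure conditions of $\PP_\gamma$ as pure conditions of $\PP$ that are trivial from $\gamma$ on.

In the discrete Magidor product, $|\PP_\delta|<\delta$ and $\dot U_\delta$ names the ultrafilter generated by a normal measure $U_\delta\in V$. In that case every pure condition can be shrunk to a member of $\prod_\delta U_\delta$.

Let $G\subseteq\PP$ be $V$-generic, with initial segments $G_\gamma$, and let $C$ be the union of its stems. Then $C_\delta$ is a Prikry sequence over $V[G_\delta]$ for the interpretation of $\dot U_\delta$, which we also call $U_\delta$. We use the following standard facts \cite{Magidor}, \cite[\S6.1]{Gitik}.
\begin{itemize}
\item[(F1)] Any $\lambda$ pure conditions can be intersected at all coordinates above $\lambda$. In particular, countably many conditions with the same stem have a common extension with that stem. For every infinite cardinal $\rho$, the poset $\PP_{\rho+1}$ is $\rho^+$-cc and has size at most $2^\rho$.
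\item[(F2)] Every sentence of the forcing language is decided by a condition with any prescribed stem.
\item[(F3)] For $\delta\in\Delta$, the models $V[G]$ and $V[G_\delta]$ have the same bounded subsets of $\delta$.
\end{itemize}

Write $u\fs\varphi$ if some condition with stem $u$ forces $\varphi$. By (F1) and (F2), this relation commutes with negation and countable conjunction. For a statement about $V[G_\delta]$, it depends only on $u\res\delta$.

The set of \emph{exceptions} of a pure condition $A$ is
\[\ex(A)=\{(\delta,\nu)\in C\mid\nu\notin\dot A_\delta^{G_\delta}\}.\]
For $p=(s,A)$, the definition of the order gives
\begin{align}
p\in G&\iff\ex(A)\subseteq s\sqsubseteq C,\label{eq:inG}\\
u\in[p]&\iff u\fs p\in\dot G\label{eq:bracket}\\
&\iff s\sqsubseteq u\text{ and }u\res\delta\fs\nu\in\dot A_\delta\text{ for all }(\delta,\nu)\in u\setminus s.\notag
\end{align}
Note that $u\fs\ex(A)\subseteq u$ for all $u$ and $A$. Call $O\subseteq S$ \emph{open} if each $u\in O$ is the stem of some $p$ with $[p]\subseteq O$.

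\begin{lemma}\label{lem:select}
Let $F\in V$ map stems to pure conditions, and let $p\in G$. There is $v\in[p]$ such that $v\sqsubseteq C$ and $\ex(F(v'))\subseteq v$ for all $v'\subseteq v$. In particular $(v,F(v))\in G$, and every pure condition has finitely many exceptions.
\end{lemma}
\begin{proof}
Any $(v,A)\le p$ can be extended by intersecting $A$ with the finitely many $F(v')$ for $v'\subseteq v$. Now use genericity.
\end{proof}

\subsection{Hulls and closed stems}
Let $j:V[G]\to N[H]$ be the ultrapower by a countably complete ultrafilter of $V[G]$, where $N=\bigcup_\alpha j(V_\alpha)$ and $H=j(G)$. By elementarity, what we prove about $V[G]$ applies to $N[H]$. For $a\in N$ let
\[\hull(a)=\{j(f)(a)\mid f\in V\}\prec N.\]
A coordinate in $j(\Delta)$ is \emph{old} if it lies in $j[\Delta]$, and \emph{new} otherwise. A point of $j(C)$ is old or new according to its coordinate. Each $C_\delta$ is countable, so the old points are exactly the members of $j[C]$. For pure $A\in V$, the set $\ex(j(A))=j[\ex(A)]$ consists of old points.

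\begin{definition}
A finite set $t$ of new points of $j(C)$ is \emph{closed for $a$} if it contains every new exception of every pure condition in $\hull(a,t)$.

A \emph{bad sequence for $a$} is an infinite sequence of distinct new points $\pi_n$ such that each $\pi_n$ is an exception of a pure condition $j(f_n)(a,\{\pi_i\mid i<n\})$ with $f_n\in V$.
\end{definition}

If $a\in j(X)$ with $X\in V$, all these functions may be taken to map $X\times S$ to pure conditions.

\begin{lemma}\label{lem:closed}
Suppose there is no bad sequence for $a$. Then there is a least closed set $t=t(a)$ for $a$. Moreover:
\begin{enumerate}
\item $t\sqsubseteq j(C)$, and $t=j(h)(a)$ for some $h\in V[G]$.
\item There is $f\in V$ such that $\ex(j(f)(a,t'))$ meets $t\setminus t'$ for every $t'\subsetneq t$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t'$ is a subset of a closed set $t''$, then $\hull(a,t')\subseteq\hull(a,t'')$. So any point witnessing that $t'$ is not closed lies in $t''$. Start from $\emptyset$ and add one witness at a time. The process stops by hypothesis, and its result $t$ is contained in every closed set.

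Each added point belongs to a finite set computed from $H$, a member of $j[V]$, $a$ and the earlier points. This gives $h$. If $(\delta,\nu)\in t$, the pure condition that deletes $\nu+1$ from $\delta$ shows that the earlier points at $\delta$ are in $t$. For (2), choose a witnessing function for each $t'\subsetneq t$ and intersect them.
\end{proof}

\section{Restrictions to the ground model}\label{sec:restrict}
Let $\rho$ be a strong limit cardinal. An ultrafilter on $X$ is \emph{small at $\rho$} if every function from $X$ into a set of size $2^\rho$ takes fewer than $\rho$ values on some large set. The next lemma uses classical arguments of Kunen--Prikry \cite{KP}, Ketonen \cite{Ketonen} and Silver \cite{Silver}.

\begin{lemma}\label{lem:small}
Let $j:V\to M$ be the ultrapower by a countably complete ultrafilter $W$ of completeness $\mu$, and let $\rho$ be a strong limit cardinal.
\begin{enumerate}
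\item If $j$ is continuous at $\rho$ and $\rho^+$, and $2^\rho<\rho^{+\mu}$, then $W$ is small at $\rho$.
\item If $W$ is small at $\rho$, then $j[\rho]\subseteq\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that $j$ is continuous at every cardinal in $[\rho,2^\rho]$. The limit cardinals in $(\rho,2^\rho]$ have cofinality below $\mu$. So a least counterexample has the form $\lambda^+$ with $\lambda>\rho$.

Let $\sigma=\sup j[\lambda^+]<j(\lambda^+)$, and let $D\in M$ be club in $\sigma$ of order type $\cf^M(\sigma)\le j(\lambda)$. Since $\cf(\sigma)=\lambda^+$ and $\cf(j(\lambda))=\cf(\lambda)$, this order type is below $j(\lambda)$. By continuity at $\lambda$, it is below $j(\lambda')$ for some regular $\lambda'\in(\rho,\lambda]$. As $j[\lambda^+]$ is closed under countable suprema, there is an injection $e:\lambda'\to j^{-1}[D]$. Then $j(e)^{-1}[D]$ contains $j[\lambda']$ and has size less than $j(\lambda')$ in $M$. So $j$ is discontinuous at $\lambda'$, a contradiction.

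(2) Let $\gamma<\rho$ and let $f_\alpha:X\to\gamma$ for $\alpha<\rho$. The function $x\mapsto\langle f_\alpha(x)\mid\alpha<\rho\rangle$ takes $\eta<\rho$ values on a large set. On that set there are at most $\gamma^\eta<\rho$ distinct $f_\alpha$. Hence $|j(\gamma)|<\rho$.
\end{proof}

For $\kappa$-complete ultrafilters on $\kappa\supseteq\Delta$ under GCH, the next result is due to Gitik and Kaplan \cite{GK}. The last case of the proof follows their approach through fresh sets (see also \cite{GKfresh}).

\begin{proposition}\label{prop:amenable}
Let $j:V[G]\to N[H]$ be the ultrapower by a countably complete ultrafilter $\oW$ of completeness $\mu$. Suppose $V\models2^\rho<\rho^{+\mu}$ for every $\rho>\mu$ in the closure of $\Delta$. Then for every $a\in N$, the $V$-ultrafilter derived from $j$ and $a$ belongs to $V$.
\end{proposition}
\begin{proof}
\emph{Step 1. In $V[G]$, $\oW$ is small at every $\rho$ of countable cofinality in the closure of $\Delta$.}

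Such a $\rho$ is a strong limit by (F3), $j$ is continuous at $\rho$, and $\rho\ne\mu$. The case $\rho<\mu$ is trivial, so let $\rho>\mu$. Counting names using (F1) and (F3), we have $2^\rho<\rho^{+\mu}$ in $V[G]$. By Lemma \ref{lem:small}(1), it is enough to prove that $j$ is continuous at $\rho^+$.

Suppose first that $\rho\in\Delta$. Prikry forcing at $\rho$ adds a $\square_{\rho,\omega}$-sequence \cite{CS}, which remains one in $V[G]$. That is, for limit $\alpha<\rho^+$ there are nonempty countable families $\mathcal D_\alpha$ of clubs in $\alpha$ of order type at most $\rho$, such that $D\cap\beta\in\mathcal D_\beta$ whenever $\beta$ is a limit point of $D\in\mathcal D_\alpha$.

Suppose $\sigma=\sup j[\rho^+]<j(\rho^+)$, and take $D\in j(\vec{\mathcal D})_\sigma$. For unboundedly many $\alpha<\rho^+$, the ordinal $j(\alpha)$ is a limit point of $D$. For these $\alpha$ we have $D\cap j(\alpha)=j(D_\alpha)$ with $D_\alpha\in\mathcal D_\alpha$, since $\mathcal D_\alpha$ is countable. The sets $D_\alpha$ end-extend one another. Their union is cofinal in $\rho^+$ and all its proper initial segments have order type at most $\rho$, which is absurd. So $\oW$ is small at $\rho$, and $j(\rho)=\rho$ by Lemma \ref{lem:small}(2).

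Thus $j$ fixes every member of $\Delta$. If $\rho$ is a limit point of $\Delta$ of countable cofinality, then $j(\rho)=\rho$ and hence $j(\rho^+)=\rho^+$. This completes Step 1.

\smallskip
Call $z$ a \emph{trace} if $z=\{\alpha<\gamma\mid j(\alpha)\in b\}$ for some ordinal $\gamma$ and some $b\in N$. Derived $V$-ultrafilters are coded by traces, and the preimage of a trace under a function in $V$ between ordinals is a trace.

\smallskip
\emph{Step 2. Every trace belongs to $V$.}

Otherwise let $\beta$ be least such that $V[G_\beta]\setminus V$ contains a trace $z$, and let $\rho=\sup(\Delta\cap\beta)$. Either $\rho\in\Delta$ and $\beta=\rho+1$, or $\beta=\rho$ is a limit point of $\Delta$. By (F3) and minimality, traces bounded in $\rho$ belong to $V$.

Fix a $\PP_\beta$-name $\dot z$ and put $z_u=\{\alpha\mid u\fs\alpha\in\dot z\}$ for $u\in S_\beta$. Choose $R\in V$ of size $\rho$ such that distinct sets $z_u$ differ on $R$. Suppose some $p\in G_\beta$ forced $\dot z\cap R$ to equal a given set in $V$. Then the $z_u$ for $u\in[p]$ would coincide, and $z$ would be their common value. So $z\cap R\notin V$. Replacing $z$ and $\dot z$, we may assume $z=\{\alpha<\rho\mid j(\alpha)\in b\}$ with $b\subseteq j(\rho)$.

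\emph{Case 1: $\cf^{V[G]}(\rho)=\omega$.} By Step 1, $b\in j(T)$ for some $T\subseteq P(\rho)^V$ of size below $\rho$. By (F3) and (F1), $T$ is covered by a set in $V$ of size $\rho$. Since $j$ is continuous at $\rho$, we get $b=j(e)(\xi)$ with $e\in V$, $\xi<j(\gamma)$ and $\gamma<\rho$. The $V$-ultrafilter $D$ on $\gamma$ derived from $\xi$ is coded by a trace bounded in $\rho$, so $D\in V$. Hence
\[z=\{\alpha<\rho\mid\forall^D\eta\ (\alpha\in e(\eta))\}\in V,\]
a contradiction.

\emph{Case 2: $\cf^{V[G]}(\rho)>\omega$.} Then $\beta=\rho$, and we work with $\PP_\rho$ and $V[G_\rho]$. In $V$, for $\alpha<\rho$, $y\subseteq\alpha$ and $u\in S_\rho$, choose a condition $(u,A^{\alpha,y,u})$ deciding whether $\dot z\cap\alpha=y$. Let $\dot B_\delta$ name the set of $\nu<\delta$ that are inaccessible in $V[G_\delta]$ and lie in $\dot A^{\alpha,y,u}_\delta$ for all $\alpha,y,u\in V_\nu$. By normality, $B$ is a pure condition.

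For each $\alpha$, Lemma \ref{lem:select} shows that only finitely many $(\delta,\nu)\in C$ satisfy $\nu<\alpha<\delta$. Hence for club many $\alpha<\rho$, no $(\delta,\nu)\in C\res\rho$ satisfies $\nu<\alpha\le\delta$. Take such an $\alpha$ of countable cofinality above the coordinates of $\ex(B)$, and let $y=z\cap\alpha\in V$. By Lemma \ref{lem:select} for $\PP_\alpha$, there is $u\in S_\alpha$ with $(u,A^{\alpha,y,u})\res\alpha\in G_\alpha$.

If $(\delta,\nu)\in C\res\rho$ and $\delta\ge\alpha$, then $\nu\ge\alpha$ and $\nu\in\dot B_\delta^{G_\delta}$. As $\nu$ is regular, $\nu>\alpha$, so $(\delta,\nu)\notin\ex(A^{\alpha,y,u})$. Therefore $(u,A^{\alpha,y,u})$ belongs to $G_\rho$ and forces $\dot z\cap\alpha=y$.

By pressing down, there is $\gamma<\rho$ such that for unboundedly many $\alpha$, the set $\dot z\cap\alpha$ is decided by a member of $G_\rho$ with stem in $S_\gamma$. Any two conditions with stems in $S_\gamma$ and restrictions in $G_\gamma$ are compatible. So $\xi\in z$ if and only if some such condition forces $\xi\in\dot z$. Thus $z\in V[G_\gamma]$, contrary to the choice of $\beta$.
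\end{proof}

\section{Moves and exceptional points}\label{sec:moves}
\subsection{The ground model ultrafilters $E_\delta$}
If $\Delta$ is not discrete, adding a point at $\delta$ may require adding points at lower coordinates. We record these points in an ultrafilter $E_\delta\in V$. This is an abstract form of the passage from $U^\times$ to $U^*$ in \cite{BenNeria,Kaplan}.

Work in $V[G_\delta]$ with the iteration $\PP_\delta$, and let $j$ be the ultrapower by $U_\delta$. Since $\delta$ is regular, $\delta\notin j(\Delta\cap\delta)$. So the new coordinates are those above $\delta$.

There is no bad sequence for the seed $\delta$. Indeed, by the $\delta^+$-cc its functions $f_n$ would occur in a sequence $\langle g_\alpha\mid\alpha<\delta\rangle\in V$. Let $F(v)$ be the intersection above $\delta$ of the conditions $j(g_\alpha)(\delta,v)$ for $\alpha<\delta$. Then $F\in N$, and the finite set $v$ given by Lemma \ref{lem:select} contains every $\pi_n$, by induction on $n$.

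Let $t_\delta:\delta\to S_\delta$ represent the least closed set for $\delta$. A name for the function in Lemma \ref{lem:closed}(2) has at most $\delta$ possible values, say $f^\alpha$ for $\alpha<\delta$. Let $f_\delta(\nu,t')$ be the intersection above $\nu$ of the conditions $f^\alpha(\nu,t')$ for $\alpha<\nu$. Then $f_\delta\in V$ does not depend on $G$. For $U_\delta$-almost all $\nu$, we have $t_\delta(\nu)\sqsubseteq C$, and $\ex(f_\delta(\nu,t'))$ meets $t_\delta(\nu)\setminus t'$ whenever $t'\subsetneq t_\delta(\nu)$. Redefine $t_\delta(\nu)=\emptyset$ for the other $\nu$.

For every $\nu<\delta$ and every set $v$ of points, taking $t'=v\cap t_\delta(\nu)$ now shows:
\begin{equation}\label{eq:R}
\text{if }\ex(f_\delta(\nu,t'))\subseteq v\text{ for all stems }t'\subseteq v\res\delta,\text{ then }t_\delta(\nu)\subseteq v.
\end{equation}
Put
\[m_\delta(\nu)=\{(\delta,\nu)\}\cup t_\delta(\nu),\qquad E_\delta=\{Y\in P(S_{\delta+1})^V\mid m_\delta^{-1}[Y]\in U_\delta\}.\]
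The hypothesis of Proposition \ref{prop:amenable} is vacuous for $\PP_\delta$ and $U_\delta$. So $E_\delta\in V$, and it is $\delta$-complete. In the discrete product there are no new coordinates. There we take $m_\delta(\nu)=\{(\delta,\nu)\}$, and $E_\delta$ is a copy of the ground model measure $U_\delta$.

Fix $\PP_\delta$-names $\dot t_\delta$, $\dot m_\delta$ and $\dot E_\delta$ for these objects. By \eqref{eq:R}, $w\fs\dot t_\delta(\nu)\subseteq w$ for every stem $w$. Hence
\begin{equation}\label{eq:decide}
\text{for all $w$ and $\nu$ there is $t\subseteq w$ such that }w\fs\dot t_\delta(\nu)=t.
\end{equation}

Let $\langle A^m\mid m\in Y\rangle\in V$ be pure conditions of $\PP_\delta$, with $Y\in E_\delta$. By $\delta$-completeness, each coordinate of $A^m$ is constant on a set in $E_\delta$. Let $\lim_{E_\delta}A^m$ be the sequence of these constant values. The function $\nu\mapsto A^{m_\delta(\nu)}$ represents a condition in $\hull(\delta,j(t_\delta)(\delta))$ which agrees with this limit at the old coordinates. Closedness therefore gives, for $U_\delta$-almost all $\nu$,
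\begin{equation}\label{eq:limit}
\ex(A^{m_\delta(\nu)})\subseteq\ex\big({\textstyle\lim_{E_\delta}}A^m\big)\cup t_\delta(\nu).
\end{equation}

\begin{lemma}\label{lem:amalg}
In $V$, let $E$ be a $\delta$-complete ultrafilter on $S_{\delta+1}$, let $Y\in E$, and let $\langle A^m\mid m\in Y\rangle$ be pure conditions of $\PP$. There is a pure condition $B$ for which the following is forced. If $E_\delta=E$ and $(\delta,\nu)\in C\setminus\ex(B)$, then $m=m_\delta(\nu)$ is in $Y$ and
\[\ex(A^m)\subseteq\ex(B)\cup m\cup(\{\delta\}\times(C_\delta\cap\nu)).\]
\end{lemma}
\begin{proof}
Below $\delta$, let $B$ be $\lim_E(A^m\res\delta)$. Above $\delta$, intersect all the $A^m$. If $E_\delta=E$, let $\dot B_\delta$ name the set of $\nu$ such that $m_\delta(\nu)\in Y$, \eqref{eq:limit} holds for the conditions $A^m\res\delta$, and $\nu\in\dot A_\delta^{m_\delta(\nu')}$ for all $\nu'<\nu$ with $m_\delta(\nu')\in Y$. This set is in $U_\delta$ by normality. If $E_\delta\neq E$, let $\dot B_\delta$ name $\delta$.
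\end{proof}

\subsection{Moves}
\begin{definition}
A \emph{move at} a stem $u$ is a pair $(\delta,E)\in V$ such that $u\fs\dot E_\delta=E$.
\end{definition}

In the discrete product, the moves at any stem are just the measures $U_\delta$.

\begin{lemma}\label{lem:move}
Let $(\delta,E)$ be a move at $u$, and let $\dot m$ name $m_\delta(\min(C_\delta\setminus u_\delta))$. For every formula $\varphi$ and every family of names $\tau_m$,
\[u\fs\varphi(\tau_{\dot m})\iff\forall^Em\ \big(u\cup m\fs\varphi(\tau_m)\big).\]
\end{lemma}
\begin{proof}
Suppose $(u\cup m,A^m)\Vdash\varphi(\tau_m)$ for all $m\in Y\in E$, and take $B$ from Lemma \ref{lem:amalg}. If $(u,B)\in G$ and $E_\delta=E$, then $m=\dot m^G$ is in $Y$ and $\ex(A^m)\subseteq u\cup m\sqsubseteq C$. So $\varphi(\tau_m)$ holds by \eqref{eq:inG}. For the other direction, apply this to $\neg\varphi$.
\end{proof}

Say that $O\subseteq S$ is \emph{closed under moves} if $\forall^Em\ (u\cup m\in O)$ whenever $u\in O$ and $(\delta,E)$ is a move at $u$.

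\begin{lemma}\label{lem:open}
Every set closed under moves is open.
\end{lemma}
\begin{proof}
By induction, assume the lemma for each $\PP_\delta$ with $\delta\in\Delta$. Let $O$ be closed under moves and let $u\in O$. We define a pure condition $A$ with $[(u,A)]\subseteq O$.

Fix $\delta\in\Delta$ and let $u^+=u\setminus(u\res\delta)$. For finite $x\subseteq\delta$, the set
\[O_x=\{w\in S_\delta\mid w\cup u^+\cup(\{\delta\}\times x)\in O\}\]
is closed under the moves of $\PP_\delta$, so it is open for $\PP_\delta$. In $V$, let $M_\nu$ be the Skolem hull of $V_\nu\cup\{\PP,O,u,\delta,\dot E_\delta\}$ in a large well-ordered $H(\theta)$. Let $\dot A_\delta$ name the set of inaccessible $\nu<\delta$ such that:
\begin{enumerate}
\item[(i)] $u\res\delta\in V_\nu$, and $t_\delta(\nu')\in V_\nu$ for all $\nu'<\nu$;
\item[(ii)] $\ex(B)\subseteq C\res\nu$ for every pure condition $B\in M_\nu$ of $\PP_\delta$;
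\item[(iii)] $E_\delta\in M_\nu$, and $m_\delta(\nu)$ lies in every member of $E_\delta\cap M_\nu$;
\item[(iv)] \eqref{eq:limit} holds at $\nu$ for every family in $M_\nu$.
\end{enumerate}
The $M_\nu$ for $\nu<\delta$ form a continuous chain of models of size below $\delta$. By the $\delta^+$-cc, their union contains all possible values of $\dot E_\delta$. So $\Vdash\dot A_\delta\in\dot U_\delta$ by normality.

\begin{claim}
Suppose $w\in S_\delta$, $w\fs\nu\in\dot A_\delta$, $x\subseteq\nu$ is finite, and $w\res\nu\in O_x$. Let $t\subseteq w$ be given by \eqref{eq:decide}. Then $w\res\alpha\in O_{x\cup\{\nu\}}$ whenever $\nu\le\alpha\le\delta$ and $t\subseteq w\res\alpha$.
\end{claim}
\begin{proof}
Let $w_0=w\res\nu\in M_\nu$ and $m=\{(\delta,\nu)\}\cup t$. By (ii),
\begin{equation}\label{eq:low}
w\fs\ex(B)\subseteq w_0\quad\text{for every pure condition $B\in M_\nu$ of $\PP_\delta$.}
\end{equation}
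At most one ultrafilter $E\in M_\nu$ on $S_{\delta+1}$ satisfies $m\in\bigcap(E\cap M_\nu)$. By (iii) there is one, and $w\fs\dot E_\delta=E$. Some condition in $M_\nu$ with stem $w_0$ decides whether $\dot E_\delta=E$, and by \eqref{eq:low} it decides positively. So $(\delta,E)$ is a move at $w_0\cup u^+\cup(\{\delta\}\times x)\in O$.

It follows that for $E$-almost every $m'=\{(\delta,\nu')\}\cup t'$, there is a pure condition $A^{m'}$ of $\PP_\delta$ with
\[[(w_0\cup t',A^{m'})]\subseteq O_{x\cup\{\nu'\}}.\]
Choose this family in $M_\nu$. By (iii), $A^m$ is defined. By (iv) and \eqref{eq:low}, $w\fs\ex(A^m)\subseteq w_0\cup t\sqsubseteq C$. By \eqref{eq:bracket}, $w$ belongs to $[(w_0\cup t,A^m)]$, and so does $w\res\alpha$.
\end{proof}

Let $s\in[(u,A)]$. We show by induction on $\alpha$ that $(s\res\alpha)\cup u\in O$. As $s$ is finite, we need only treat $\alpha=\delta+1$ where $s_\delta\setminus u_\delta=\{\nu_1<\dots<\nu_k\}$ is nonempty. Let $w=s\res\delta$, so that $w\fs\nu_i\in\dot A_\delta$ for each $i$. By (i) and the induction hypothesis, $w\res\nu_1\in O_\emptyset$. Using (i) again, apply the claim successively at $\nu_1,\dots,\nu_k$, cutting at $\nu_2,\dots,\nu_k,\delta$ respectively. We obtain $w\in O_{\{\nu_1,\dots,\nu_k\}}$, as required.
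\end{proof}

We deduce a form of the strong Prikry property. Let $\tau$ be a name for an element of $V$. Give $u$ rank $0$ if $u\fs\tau=y^u$ for some $y^u\in V$. Otherwise, the rank of $u$ is the least $\alpha$, if there is one, with the following property: there are a move $(\delta^u,E^u)$ at $u$ and a set $Y^u\in E^u$ such that $u\cup m$ has rank below $\alpha$ for all $m\in Y^u$. Fix such witnesses.

A \emph{run from $u$} is a sequence $u=u_0,\dots,u_k$ such that $u_k$ has rank $0$ and, for each $i<k$, writing $\delta=\delta^{u_i}$ and $m=m_\delta(\min(C_\delta\setminus(u_i)_\delta))$,
\[E_\delta=E^{u_i},\qquad m\in Y^{u_i},\qquad u_{i+1}=u_i\cup m.\]
It \emph{computes} $\tau$ if $\tau^G=y^{u_k}$.

\begin{lemma}\label{lem:run}
Every stem $u$ has a rank, and $u\fs$ ``there is a run from $u$ computing $\tau$''.
\end{lemma}
\begin{proof}
The set of stems without rank is closed under moves, hence open. It is empty because the conditions deciding $\tau$ are dense. The second assertion follows from Lemma \ref{lem:move} by induction on rank.
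\end{proof}

\subsection{There are no bad sequences}
The next proposition replaces the chain condition argument used above for $U_\delta$. Its point is that $K$ does not depend on $F$.

\begin{proposition}\label{prop:support}
Let $Z\in V$, and let $\langle z_n\mid n<\omega\rangle\in V[G]$ be a sequence of elements of $Z$. There is a countable set $K\subseteq C$ with the following property. For every $F\in V$ mapping $Z\times S$ to pure conditions, there is a stem $v$ such that
\[\ex(F(z_n,v'))\subseteq K\cup v\quad\text{for all $n<\omega$ and $v'\subseteq v$.}\]
\end{proposition}
\begin{proof}
Take a sequence in $V$ of names $\tau_n$ for elements of $Z$ with $\tau_n^G=z_n$. By Lemmas \ref{lem:run} and \ref{lem:select}, there is a stem $s\sqsubseteq C$ from which each $\tau_n$ has a run computing it. Let $K$ be the union of the stems in these runs.

Fix $F$. For each $n$ and each stem $v$, define pure conditions $A^{n,v}_u$ in $V$ by recursion on the rank of $u$ with respect to $\tau_n$. In rank $0$, intersect the conditions $F(y^u,v')$ for $v'\subseteq v$. In positive rank, take the condition $B$ given by Lemma \ref{lem:amalg} for $E^u$ and $\langle A^{n,v}_{u\cup m}\mid m\in Y^u\rangle$. Intersect it with the finitely many $A^{n,v}_{u\cup m}$ such that $m\in Y^u$ and $m\subseteq v$.

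By Lemma \ref{lem:select}, there is a stem $v\sqsubseteq C$ that contains $\ex(A^{n,v}_s)$ for all $n$, and contains $\ex(f_\delta(\nu,t'))$ whenever $(\delta,\nu)\in v$ and $t'\subseteq v\res\delta$. By \eqref{eq:R}, $m_\delta(\nu)\subseteq v$ for all $(\delta,\nu)\in v$.

Let $u_0,\dots,u_k$ be the run for $\tau_n$, and omit the superscripts $n,v$. We show by induction that $\ex(A_{u_i})\subseteq v\cup u_i$. This holds for $i=0$. Let $u_{i+1}=u_i\cup m_\delta(\nu)$, where $\nu=\min(C_\delta\setminus(u_i)_\delta)$.
\begin{itemize}
\item If $(\delta,\nu)\in v$, then $m_\delta(\nu)\subseteq v$. So $\ex(A_{u_{i+1}})\subseteq\ex(A_{u_i})$ by construction.
\item If $(\delta,\nu)\notin v$, then $(\delta,\nu)\notin\ex(A_{u_i})$. So $\ex(A_{u_{i+1}})\subseteq\ex(A_{u_i})\cup u_{i+1}$ by Lemma \ref{lem:amalg}.
\end{itemize}
Since $y^{u_k}=z_n$ and $u_k\subseteq K$, the case $i=k$ proves the proposition.
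\end{proof}

\begin{theorem}\label{thm:finite}
Let $j:V[G]\to N[H]$ be the ultrapower by any countably complete ultrafilter. Then no $a\in N$ has a bad sequence. In particular $t(a)$ exists.
\end{theorem}
\begin{proof}
Suppose $\langle\pi_n\mid n<\omega\rangle$ is bad, with functions $f_n$ on $X\times S$. Take $K$ from Proposition \ref{prop:support} for $z_n=f_n$. By elementarity, $j(K)$ has the same property in $N[H]$ for $\langle j(f_n)\mid n<\omega\rangle$. Applying it to $F(f,v)=f(a,v)$, we get a finite $v$ such that
\[\ex(j(f_n)(a,v'))\subseteq j(K)\cup v\quad\text{for all $n<\omega$ and $v'\subseteq v$.}\]
As $K$ is countable, $j(K)=j[K]$ consists of old points. By induction $\pi_n\in v$ for every $n$, a contradiction.
\end{proof}

\section{Classification of countably complete ultrafilters}\label{sec:class}
\subsection{Coherent systems}
Fix a nonempty set $X\in V$. The letter $z$ now ranges over pairs $(x,t)\in X\times S$.

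\begin{definition}\label{def:system}
A \emph{coherent system on $X$ below $p_0$} is a family $\vec W=\langle W_u\mid u\in[p_0]\rangle\in V$ of countably complete ultrafilters on $X\times S$ such that the following hold in $V$ for every $u\in[p_0]$.
\begin{enumerate}
\item[(a)] For each $\delta\in\Delta$, $\forall^{W_u}z\ (t_\delta=\emptyset)$.
\item[(b)] For each condition $p$ with stem $u$, $\forall^{W_u}z\ (u\cup t\in[p])$.
\item[(c)] There is a function $f$ from $X\times S$ to pure conditions such that for $W_u$-almost all $z$ and all $t'\subsetneq t$,
\[u\cup t\fs\ex(f(x,t'))\cap(t\setminus t')\neq\emptyset .\]
\item[(d)] For each move $(\delta,E)$ at $u$ and each relation $R$,
\[\forall^Em\ \forall^{W_{u\cup m}}z\ R(m,z)\iff\forall^{W_u}z\ \forall^Em\ R(m,z).\]
\end{enumerate}
\end{definition}

By Lemma \ref{lem:move}, $u\cup m\in[p_0]$ for $E$-almost all $m$, so (d) makes sense. For a constant system with value $W$, condition (d) says that $W$ commutes with $E$. Condition (c) is a normalization that will give uniqueness.

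For a name $\dot Y$ for a subset of $X\times S$, put
\[O(\dot Y)=\{u\in[p_0]\mid\forall^{W_u}z\ (u\cup t\fs z\in\dot Y)\}.\]
If $p_0\in G$, let
\[\vec W^G=\{\dot Y^G\mid[p]\subseteq O(\dot Y)\text{ for some }p\in G\}.\]

\begin{proposition}\label{prop:exist}
Let $\vec W$ be a coherent system below $p_0\in G$.
\begin{enumerate}
\item $\vec W^G$ is a countably complete ultrafilter in $V[G]$. For $u\in[p_0]$, we have $u\fs\dot Y\in\vec W^{\dot G}$ if and only if $u\in O(\dot Y)$. In particular, $W_u=\{Y\in V\mid u\fs Y\in\vec W^{\dot G}\}$.
\item In the ultrapower by $\vec W^G$, the identity function represents a pair $(a,t(a))$. Thus $\vec W^G$ is Rudin--Keisler equivalent to its projection to $X$, and is determined by that projection.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $u\in O(\dot Y)$ and let $(\delta,E)$ be a move at $u$. By (b), it is a move at $u\cup t$ for $W_u$-almost all $z$. Lemma \ref{lem:move} gives
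\[\forall^{W_u}z\ \forall^Em\ (u\cup m\cup t\fs z\in\dot Y).\]
By (d), $u\cup m\in O(\dot Y)$ for $E$-almost all $m$. So $O(\dot Y)$ is open by Lemma \ref{lem:open}.

The map $\dot Y\mapsto O(\dot Y)\subseteq[p_0]$ preserves complements and countable intersections. By (b), if $p\le p_0$ forces $\dot Y\subseteq\dot Y'$, then $O(\dot Y)\cap[p]\subseteq O(\dot Y')$. Given names $\dot Y_n$ for $n<\omega$, each $O(\dot Y_n)$ and its complement in $[p_0]$ are open. So there are densely many $p\le p_0$ such that, for every $n$, $[p]$ is contained in or disjoint from $O(\dot Y_n)$. Hence the defining condition of $\vec W^G$ depends only on $\dot Y^G$, and $\vec W^G$ is a countably complete ultrafilter. The stated equivalence follows from the openness of $O(\dot Y)$ and of its complement.

(2) Let $j$ be the ultrapower embedding and let $(a,t^*)$ be the class of the identity. For each $u$, let $f_u$ witness (c). Given $f\in V$ mapping $X\times S$ to pure conditions, let $\dot Y_u$ name the set of $z$ such that
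\[t\sqsubseteq C,\qquad\ex(f(z))\subseteq u\cup t,\qquad\ex(f_u(x,t'))\cap(t\setminus t')\ne\emptyset\ \text{ for all }t'\subsetneq t.\]
By (a) and (c), $u\in O(\dot Y_u)$. By (1) and Lemma \ref{lem:select}, $\dot Y_u^G\in\vec W^G$ for some $u$. So $t^*\sqsubseteq j(C)$, and its points are new by (a). Also $\ex(j(f)(a,t^*))\subseteq j(u)\cup t^*$. Since $f$ was arbitrary, $t^*$ is closed for $a$. The third clause shows that no proper subset of $t^*$ is closed, so $t^*=t(a)$.

By Lemma \ref{lem:closed}(1), the projection to $X$ is one-to-one on a large set. So the projected ultrafilter has ultrapower embedding $j$ and seed $a$, and $\vec W^G$ is derived from $j$ and $(a,t(a))$.
\end{proof}

\subsection{Every ultrafilter comes from a coherent system}
The following is Theorem \ref{thm:main}(1).

\begin{theorem}\label{thm:class}
Every countably complete ultrafilter $\oW\in V[G]$ on $X$ is the projection of $\vec W^G$ for a coherent system $\vec W$ below a condition of $G$. Two such systems give the same ultrafilter on $X$ if and only if they agree on $[p]$ for some $p\in G$.
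\end{theorem}
\begin{proof}
We begin with uniqueness. Two systems with the same projection give the same ultrafilter on $X\times S$, by Proposition \ref{prop:exist}(2). If $p\in G$ forces this, they agree on $[p]$ by Proposition \ref{prop:exist}(1). The converse is clear.

For existence, let $j:V[G]\to N[H]$ be the ultrapower by $\oW$. Let $a=[\mathrm{id}]_{\oW}$ and $t^*=t(a)$, and let $W'$ be the ultrafilter on $X\times S$ derived from $j$ and $(a,t^*)$. Choose a name $\dot W$ for $W'$ which is forced by the trivial condition to be a countably complete ultrafilter containing all the sets $\{z\mid t_\delta=\emptyset\}$. For every stem $u$, let
\[W_u=\{Y\in V\mid u\fs Y\in\dot W\}.\]
This is a countably complete ultrafilter in $V$ satisfying (a). Call $u$ \emph{correct} if for every name $\dot Y$,
\[u\fs\dot Y\in\dot W\iff\forall^{W_u}z\ (u\cup t\fs z\in\dot Y).\]

\begin{claim}
Correct stems satisfy \textup{(b)} and \textup{(d)}, and they form an open set.
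\end{claim}
\begin{proof}
Let $u$ be correct. For (b), use the name that denotes $X\times S$ if $p\in\dot G$ and $\emptyset$ otherwise.

Let $(\delta,E)$ be a move at $u$, with $\dot m$ as in Lemma \ref{lem:move}. By (a) and (b), for $W_u$-almost all $z$ it is also a move at $u\cup t$, with the same name $\dot m$. Given names $\dot Y_m$, apply correctness to $\dot Y_{\dot m}$ and use Lemma \ref{lem:move} on both sides. This gives
\[\forall^Em\ (u\cup m\fs\dot Y_m\in\dot W)\iff\forall^{W_u}z\ \forall^Em\ (u\cup m\cup t\fs z\in\dot Y_m).\]
For check names, this is (d). By (d), the right side is in general equivalent to
\[\forall^Em\ \forall^{W_{u\cup m}}z\ (u\cup m\cup t\fs z\in\dot Y_m).\]
Now let $\dot Y_m$ be a counterexample to the correctness of $u\cup m$ whenever there is one. We conclude that $u\cup m$ is correct for $E$-almost all $m$, and Lemma \ref{lem:open} applies.
\end{proof}

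For each stem $u$, choose a condition $r_u=(u,B^u)$ as follows. If $u$ is correct, let $[r_u]$ consist of correct stems. Otherwise, passing to a complement if necessary, there is a name $\dot Y_u$ such that $u\fs\dot Y_u\in\dot W$ and
\[Z_u=\{z\mid u\cup t\fs z\notin\dot Y_u\}\in W_u.\]
In this case let $r_u$ force that $\dot Y_u$ and $Z_u$ belong to $\dot W$. Next choose pure conditions $A(u,z)$, contained coordinatewise in $B^u$, such that $(u\cup t,A(u,z))\Vdash z\notin\dot Y_u$ whenever $u$ is incorrect and $z\in Z_u$.

Apply Lemma \ref{lem:select} in $N[H]$ to $F(v)=j(A)(v,(a,t^*))$. The old part of the resulting stem is $j(u)$ for some stem $u\sqsubseteq C$, and it contains the old exceptions of $F(j(u))$. The new exceptions lie in $t^*$, because $F(j(u))\in\hull(a,t^*)$. Hence
\[q=(j(u)\cup t^*,F(j(u)))\in H.\]
The exceptions of $j(B^u)$ are old exceptions of $F(j(u))$, so $\ex(B^u)\subseteq u$ and $r_u\in G$.

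If $u$ were incorrect, then $Z_u$ and $\dot Y_u^G$ would belong to $W'$. Since $(a,t^*)\in j(Z_u)$, the condition $q$ would force $(a,t^*)\notin j(\dot Y_u)$, contradicting $\dot Y_u^G\in W'$. So $u$ is correct, and hence so is every stem in $[r_u]$.

Take $f$ from Lemma \ref{lem:closed}(2). Let $p_0\le r_u$ in $G$ force that $\dot W$ contains the set of $z$ such that $\ex(f(x,t'))$ meets $t\setminus t'$ for all $t'\subsetneq t$. Correctness gives (c) on $[p_0]$, so $\vec W=\langle W_v\mid v\in[p_0]\rangle$ is a coherent system. If $p\le p_0$ forces $\dot Y\in\dot W$, then $[p]\subseteq O(\dot Y)$ by correctness. Thus $W'\subseteq\vec W^G$, and the two ultrafilters are equal.
\end{proof}

\begin{corollary}\label{cor:constant}
A coherent system $\vec W$ below a condition of $G$ is constant on $[p]$ for some $p\in G$ if and only if $\vec W^G\cap V\in V$. The constant value is then $\vec W^G\cap V$. In particular, Theorem \ref{thm:main}(3) holds.
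\end{corollary}
\begin{proof}
Use the formula for $W_u$ in Proposition \ref{prop:exist}(1), and then Proposition \ref{prop:amenable}.
\end{proof}

\subsection{The restricted ultrapower}
The next theorem is Theorem \ref{thm:main}(2). The iteration is a version of the complete iteration of \cite{Mitchell,Fuchs,BG} that skips the old coordinates.

\begin{theorem}\label{thm:iteration}
Let $j:V[G]\to N[H]$ be the ultrapower by $\vec W^G$, and let $W=\vec W^G\cap V$. The factor map $V_W\to N$ is a linear iteration by internal ultrafilters, each of which is sent to $j(\vec E)_\delta$ for some new $\delta$. Moreover, $j$ and $j_W$ have the same critical point.
\end{theorem}
\begin{proof}
Let $(a,t(a))$ be the seed. We build a continuous chain of elementary substructures $\HH_\alpha\prec N$, starting from $\HH_0=\hull(a,t(a))\cong V_W$, such that
\begin{equation}\label{eq:inv}
\ex(A)\subseteq\HH_\alpha\quad\text{for every pure condition }A\in\HH_\alpha.
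\end{equation}
This holds for $\HH_0$, which contains $t(a)$ and all the old points. As in Lemma \ref{lem:closed}(1), it implies $\HH_\alpha\cap j(C)\sqsubseteq j(C)$.

Suppose that for some $\delta\in\HH_\alpha$, the ultrafilter $E=j(\vec E)_\delta$ belongs to $\HH_\alpha$ but some point $(\delta,\nu)\in j(C)$ does not. Then $\delta$ is new. Take the least such $\nu$, let $m=j(\vec m)_\delta(\nu)$, and put
\[\HH_{\alpha+1}=\{g(m)\mid g\in\HH_\alpha\}.\]
By \eqref{eq:inv}, $(\delta,\nu)$ is not an exception of any pure condition in $\HH_\alpha$. Lemma \ref{lem:amalg} therefore shows that $m$ lies in every member of $E\cap\HH_\alpha$, and that $\HH_{\alpha+1}$ satisfies \eqref{eq:inv}. In particular, $\HH_{\alpha+1}$ is isomorphic over $\HH_\alpha$ to the ultrapower of $\HH_\alpha$ by $E$.

Each step adds a point of $j(C)$, so the construction stops at some $\HH$. We show that $\HH=N$. Any $y\in N$ is $\tau^H$ for a name $\tau\in\HH_0$ for a ground model element. Choose in $\HH$ the witnesses defining runs for $\tau$. By Lemma \ref{lem:run}, there is $F\in\HH$ such that each $(u,F(u))$ forces that a run from $u$ computes $\tau$.

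Take $v$ from Lemma \ref{lem:select} for $F$, and let $u=v\cap\HH\in\HH$. By \eqref{eq:inv}, $\ex(F(u))\subseteq u\sqsubseteq j(C)$. So there is a run $u_0,\dots,u_k$ from $u$ with $y=y^{u_k}$. Suppose $u_i\in\HH$. Its move belongs to $\HH$, and so does the next point at that coordinate, because the construction has stopped. By \eqref{eq:R} and \eqref{eq:inv}, $u_{i+1}\in\HH$. Hence $y\in\HH$.

The transitive collapses of the $\HH_\alpha$ form the required iteration. Each step uses a $\bar\delta$-complete ultrafilter, where $\bar\delta$ is the collapse of a new coordinate and so lies outside the range of the embedding from $V$. By induction, all these embeddings are the identity below the critical point of $j_W$. Since $j(\xi)\ge j_W(\xi)$ for all $\xi$, the critical points agree.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Which ultrafilters extend}
Theorem \ref{thm:introext} is the discrete case of the following.

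\begin{theorem}\label{thm:ext}
Let $W\in V$ be a countably complete ultrafilter on $X$, of completeness $\mu$. The following are equivalent.
\begin{enumerate}
\item $W$ extends to a countably complete ultrafilter of $V[G]$.
\item For every $\delta\in\Delta$, $W$ commutes with $E_\delta$ in $V$.
\end{enumerate}
They imply that $j_W(\delta)=\delta$ for all $\delta\in\Delta$. The converse holds if $2^\delta<\delta^{+\mu}$ for all $\delta\in\Delta$.
\end{theorem}
\begin{proof}
Assume (1), and let $j$ and $a$ be the embedding and seed of an extension. Suppose $R\in V$ and $\forall^Wx\ \forall^{E_\delta}m\ R(x,m)$. Then $\{m\mid j(R)(a,m)\}\in j(E_\delta)$. Since $j[C_\delta]$ is a Prikry sequence for $j(U_\delta)$, this set contains $j(m_\delta(\nu))$ for all but finitely many $\nu\in C_\delta$. So the ground model set $\{m\mid\forall^Wx\ R(x,m)\}$ contains $m_\delta(\nu)$ for all but finitely many $\nu\in C_\delta$, and hence belongs to $E_\delta$. The same applies to $\neg R$, so (2) holds.

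Assume (2), and let $p_0\in G$ force it. The image of $W$ under $x\mapsto(x,\emptyset)$ is a constant coherent system below $p_0$. Proposition \ref{prop:exist} gives (1).

Suppose $W$ commutes with $E_\delta$. Then it commutes with the projection $U$ of $E_\delta$ to $\delta$, which is nonprincipal and $\delta$-complete. For $f:X\to\delta$ we have $\forall^Wx\ \forall^U\nu\ (f(x)<\nu)$, so $j_W$ is continuous at $\delta$. Given $\gamma<\delta$ and $f_\nu:X\to\gamma$ for $\nu<\delta$, let $g(x)$ be the $U$-almost constant value of $f_\nu(x)$. Then $[f_\nu]_W=[g]_W$ for $U$-almost all $\nu$, so $|j_W(\gamma)|<\delta$. Thus $j_W(\delta)=\delta$.

Finally, suppose $j_W(\delta)=\delta$ and $2^\delta<\delta^{+\mu}$. Then $j_W(\delta^+)=\delta^+$, so $W$ is small at $\delta$ by Lemma \ref{lem:small}. For any $R$, the sections $R_x\subseteq S_{\delta+1}$ take fewer than $\delta$ values on a set in $W$. Commutation follows from the $\delta$-completeness of $E_\delta$.
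\end{proof}

For the discrete product over a model of GCH, the classification takes a form that mentions neither $G$ nor the forcing relation. Identify $A\in\prod_\delta U_\delta$ with the set of points $(\delta,\nu)$ such that $\nu\in A_\delta$.

\begin{corollary}[GCH]
After a discrete Magidor product, the countably complete ultrafilters on $X$ are in bijection with the countably complete ultrafilters $W\in V$ on $X\times S$ such that:
\begin{itemize}
\item for all $\delta\in\Delta$, $j_W(\delta)=\delta$ and $\forall^Wz\ (t_\delta=\emptyset)$;
\item for all $A\in\prod_\delta U_\delta$, $\forall^Wz\ (t\subseteq A)$;
\item for some $f:X\times S\to\prod_\delta U_\delta$, $\forall^Wz\ \forall t'\subsetneq t\ (t\setminus t'\not\subseteq f(x,t'))$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:ext}, these are the conditions of Definition \ref{def:system} for a constant system. Apply Theorem \ref{thm:class} and Corollary \ref{cor:constant}.
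\end{proof}

\subsection{The number of extensions}
From now on $\PP$ is a discrete Magidor product, and pure conditions are taken from $\prod_\delta U_\delta$. A \emph{finite normal iteration} is a finite iteration of internal ultrapowers by normal measures with increasing critical points. Its \emph{sum} is the ultrafilter derived from the tuple of critical points.

\begin{proof}[Proof of Theorem \ref{thm:count}(1)]
Let $W$ be such a sum. Let $j:V[G]\to N[H]$ be the ultrapower by a countably complete extension $\oW$, with seed $a=(a_0<\dots<a_{n-1})$. For an ordinal $\xi$, let $\HH(\xi)$ be the hull of $j[V]\cup\xi$ in $N$.

Call an increasing tuple $b$ of ordinals \emph{critical} if for each $i$ there is a normal measure $D_i$ of $N$ in $\hull(b\res i)$ such that $b_i$ lies in every member of $D_i\cap\hull(b\res i)$. The collapses of the hulls $\hull(b\res i)$ then form a finite normal iteration. Consequently:
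\begin{itemize}
\item[$(*)$] Every ordinal of $\hull(b)$ below $b_i$ is in $\hull(b\res i)$. Every set of ordinals in $\hull(b)$ agrees below $b_i$ with a set in $\hull(b\res i)$.
\end{itemize}
By diagonal intersection, $b_i$ lies in every member of $D_i\cap\HH(b_i)$. The tuple $a$ is critical because $\oW\supseteq W$.

Let $(\delta,\nu)$ be a new point and put $\delta^-=\sup(j(\Delta)\cap\delta)$. We have $\nu\in j(A)_\delta$ for every pure $A\in V$. So $\delta^-<\nu$ and $\delta\in\HH(\nu)$. By diagonal intersection again, $\nu$ lies in every member of $j(\vec U)_\delta\cap\HH(\nu)$.

Let $t$ be the set of new points $(\delta,\nu)$ such that some $a_i$ lies in $[\nu,\delta)$. It is finite, since the intervals $(\delta^-,\delta)$ are disjoint. For $(\delta,\nu)\in t$, let $i$ be least with $a_i>\delta^-$. Then $\delta^-=\sup(j(\Delta)\cap a_i)$, so $\delta^-$ and $\delta$ belong to $\hull(a\res i)$ by $(*)$. The entries of $a\res i$ are below $\nu$. It follows that the increasing enumeration $b$ of
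\[\{a_i\mid i<n\}\cup\{\nu\mid(\delta,\nu)\in t\text{ for some }\delta\}\]
is critical, and that $\hull(b)=\hull(a,t)$.

We claim that $t$ is closed for $a$. Let $(\delta,\nu)\notin t$ be a new point and let $A\in\hull(b)$ be pure. No entry of $b$ lies in $[\nu,\delta)$. By $(*)$, the set $Y=\bigcup_\gamma(A_\gamma\cap(\gamma^-,\gamma))$ agrees below $\delta$ with a set in $\HH(\nu)$. Hence $Y\cap\delta\in j(\vec U)_\delta\cap\HH(\nu)$, and so $\nu\in A_\delta$. This proves the claim, and therefore $t(a)\subseteq t$.

The $V$-ultrafilter derived from $b$ is the sum of a finite normal iteration, so it belongs to $V$. The measure attached to an entry of $b$ is either the measure of some $a_i$, or $j(\vec U)_\delta$ for $\delta=\min(j(\Delta)\setminus a_i)$ with $\delta\in\hull(a\res i)$. In both cases it equals $j(g)(a\res i)$, where $g$ comes from a finite list that depends only on $W$. So this sum is determined by $W$, the positions of the $a_i$ in $b$, and the function attached to each entry.

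The set $t(a)$ is read off from $b$ by finitely many further choices. Thus there are only countably many possibilities for the $V$-ultrafilter derived from $(a,t(a))$, and all of them are in $V$. By Corollary \ref{cor:constant} and Theorem \ref{thm:class}, this ultrafilter determines $\oW$.
\end{proof}

Suppose the Ultrapower Axiom holds and no $\kappa$ has Mitchell order $2^{2^\kappa}$. Then every countably complete ultrafilter is Rudin--Keisler equivalent to such a sum \cite[Theorems 5.3.8 and 5.3.13]{GoldbergUA}. Over these models, therefore, every countably complete ultrafilter has at most countably many countably complete extensions.

\begin{proof}[Proof of Theorem \ref{thm:count}(2)]
Let $\lambda=2^{2^\kappa}$. Take $i:V\to M$ with critical point $\kappa$ such that every subset of $M$ of size at most $\lambda$ is covered by a set in $M$ of $M$-cardinality below $i(\kappa)$.

By the usual argument with independent families, there are $\lambda$ many $\kappa$-complete ultrafilters on $\kappa$. By covering, each is derived from $i$ and an ordinal below $i(\kappa)$. Choose one such ordinal for each, and let $I$ be the set of chosen ordinals. By covering again, $I\subseteq\eta$ for some $\eta<i(\kappa)$.

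Cover $i[\prod_\gamma U_\gamma]$ by a set $\mathcal A\in M$ of pure conditions with $|\mathcal A|^M<i(\kappa)$. Choose $\delta\in i(\Delta)$ above $\kappa$, $\eta$ and $|\mathcal A|^M$. Let $e$ enumerate the first $\eta+1$ elements of $\bigcap_{A\in\mathcal A}A_\delta$. Let $W$ be the ultrafilter derived from $a=(\delta,e)$ on the set $V_\kappa$, which has size $\kappa$. For $\xi\in I$, let $W^\xi$ be derived from
\[\big(a,\{(\delta,e(\xi)),(\delta,e(\eta))\}\big).\]

Each $W^\xi$ is a constant coherent system. Conditions (a) and (b) hold by the choice of $\delta$ and $e$. Condition (c) is witnessed by the pure condition that deletes $e(\eta)+1$ from $\delta$, which is computed from $a$. Condition (d) follows from $\kappa$-completeness.

The ordinal $\xi$ is computed uniformly from the seed of $W^\xi$, so the $W^\xi$ are distinct. By Theorem \ref{thm:class} they give $\lambda$ distinct extensions of $W$, and these are $\kappa$-complete by Theorem \ref{thm:iteration}. By (F1), $\lambda$ is still $2^{2^\kappa}$ in $V[G]$.
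\end{proof}

Suppose in addition that some $\mu<\kappa$ is measurable in $V[G]$. The limit of $\mu$ of these extensions along a normal measure on $\mu$ is a countably complete extension of $W$ that is not $\kappa$-complete. So ultrafilters of small completeness are needed even to list the extensions of a $\kappa$-complete ultrafilter.

\section{Problems}\label{sec:problems}
Our classification leaves open whether nonconstant systems actually occur.

\begin{question}
Is it consistent that after a Magidor iteration, or after a single Prikry forcing, some countably complete ultrafilter $\oW$ satisfies $\oW\cap V\notin V$?
\end{question}

By the proof of Proposition \ref{prop:amenable}, such an ultrafilter cannot be small at every cardinal of countable cofinality in the closure of $\Delta$. This connects the question with Lipparini's problems on decomposability at singular cardinals \cite{Lipparini}.

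\begin{question}
Is there an analogue of Theorem \ref{thm:main} for iterations of Prikry forcings with nonstationary or Easton support?
\end{question}

\end{document}
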